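\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\B}{\mathfrak{b}}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\ip}[2]{\left(#1,#2\right)}
\newcommand{\infspec}{\operatorname{infspec}}
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{remark}
\newtheorem{remark}[thm]{REMARK}
\numberwithin{equation}{section}

\begin{document}

\title{Droplet Energies in the Finite Spin-$1/2$ XXZ Chain\\ with Kink Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the lowest energy in each total spin sector of the ferromagnetic XXZ chain with kink boundary conditions. The finite-size correction is obtained with a relative error exponentially small in the length of the chain, uniformly in the size of the droplet. We also show that this energy equals the ground state energy of a shorter chain with droplet boundary conditions, and find the critical boundary field at which a droplet binds to the ends.
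\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the energy of a droplet of reversed spins in a ferromagnetic XXZ chain of finite length $L$ and anisotropy $\Delta=(q+q^{-1})/2$, $0<q<1$. With kink boundary conditions the chain has $\mathrm{SU}_q(2)$ symmetry. Nachtergaele, Spitzer and Starr \cite{NSS} identified the energy of a droplet of size $n$ with the lowest eigenvalue $E(L,n)$ among states of total spin $L/2-n$, and proved that
\begin{equation}\label{limit}
\lim_{L\to\infty}E(L,n)\,=\,E(n)\,:=\,\frac{(1-q^2)(1-q^n)}{(1+q^2)(1+q^n)}\,.
\end{equation}
Their theorem is for fixed $n$ and gives no rate of convergence. The natural problem is to find $E(L,n)-E(n)$ in the whole range $1\le n\le L/2$.

For $n=1$ this was done by Koma and Nachtergaele \cite{KN}, who showed that $E(L,1)=1-\Delta^{-1}\cos(\pi/L)$. For general $n$, the energies increase with $n$ and decrease with $L$ \cite{FOEL}; see \cite{FN} for a recent extension of the ordering to other Temperley-Lieb chains. The other rigorous results on droplet energies known to us concern different boundary conditions. Nachtergaele and Starr \cite{NS} located the droplet band of a chain with equal boundary fields in a window of width $O(q^n)$. Kennedy \cite{Ken} gave a convergent expansion for the ring at small $q$. For the infinite chain, the low-lying bands were studied in \cite{FS}, and completeness of the Bethe ansatz was proved in \cite{BCPS}.

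In words, our results are as follows. The difference $E(L,n)-E(n)$ is of order $q^n/(L-2n+2)^2$ for all $L$ and $n$, and we compute it with a relative error $O(e^{-cL})$. When $L-2n$ is large, it is given by a single equation for the momentum of the droplet. When $n$ is large, it is given by an explicit tridiagonal matrix of size $L-2n+1$. These two cases exhaust the range of $n$. The proof starts from an exact identity between the kink chain of length $L$ and a chain of length $L-1$ with equal boundary fields. It does not assume the string hypothesis or completeness of the Bethe ansatz.

The identity, and an explicit lower bound on $E(L,n)$, hold for all $0<q\le1$. The constants in the asymptotic formulas depend on $q$, and we do not treat the joint limit $q\to1$, $L\to\infty$.

\section{Set-up and main results}

\subsection{The kink Hamiltonian}

We use the normalizations of \cite{NSS}. Write
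$$
q=e^{-\eta},\qquad [k]=\frac{\sinh k\eta}{\sinh\eta},\qquad \beta=[2]=2\Delta,\qquad \alpha=\tanh\eta\,,
$$
with $[k]=k$ if $q=1$. On $(\mathbb C^2)^{\otimes L}$ let
\begin{align*}
h_{x,x+1}&=\tfrac14-S^3_xS^3_{x+1}-\Delta^{-1}\big(S^1_xS^1_{x+1}+S^2_xS^2_{x+1}\big)\,,\\
h^{\rm k}_{x,x+1}&=h_{x,x+1}-\tfrac{\alpha}{2}\big(S^3_x-S^3_{x+1}\big)\,,\qquad
H^{\rm k}_{[1,L]}=\sum_{x=1}^{L-1}h^{\rm k}_{x,x+1}\,.
\end{align*}
Let $\Hil_L(n)$ be the subspace with $n$ down spins and $\Hil^{\rm hw}_L(n)$ its subspace of $\mathrm{SU}_q(2)$ highest weight vectors. For $1\le n\le L/2$ put
$$
E(L,n)=\infspec\big(H^{\rm k}_{[1,L]}\restriction\Hil_L^{\rm hw}(n)\big)\,,\qquad m=L-2n\,.
$$
The dispersion relation of a droplet in the infinite chain is
$$
E_n(p)=\kappa_n(\cosh n\eta-\cos p)\,,\qquad \kappa_n=\frac{2}{\beta[n]}\,.
$$
Thus $E_n(0)=E(n)$, and $\kappa_n=2\alpha q^n/(1-q^{2n})$ for $q<1$.

Two more definitions are needed. For $0\le p\le\pi$, define $\theta\in[0,\pi]$ by $\tan(\theta/2)=\coth(n\eta/2)\tan(p/2)$, and set
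$$
\Theta_{L,n}(p)=Lp-2\sum_{k=1}^{n-1}\arg\sinh(k\eta+i\theta)\,,
$$
with arguments in $[0,\pi]$. This function runs from $0$ to $(m+2)\pi$. Let $p_{L,n}$ be the smallest solution of $\Theta_{L,n}(p)=\pi$. Next, let $J_m$ be the matrix indexed by $\{0,\dots,m\}$ whose only nonzero entries are
$$
J_m(i-1,i)=J_m(i,i-1)=\sqrt{(1-q^{2i})(1-q^{2(m+1-i)})}\,,\qquad 1\le i\le m\,,
$$
and let $2\mu_m$ be its largest eigenvalue. Note that $\mu_m\le\cos\frac{\pi}{m+2}$.

\begin{thm}\label{thm:main}
Let $0<q<1$. There are constants $C,c>0$, depending only on $q$, such that for all $n\ge1$ and $L\ge2n$,
\begin{align}
\big|E(L,n)-E_n(p_{L,n})\big|&\le Cq^ne^{-cm}\,,\label{mainA}\\
\big|E(L,n)-\kappa_n(\cosh n\eta-\mu_m)\big|&\le Cq^ne^{-cn}\,,\label{mainB}\\
\left|\frac{E(L,n)-E(n)}{\kappa_n(1-\mu_m)}-1\right|&\le \frac CL\,.\label{mainC}
\end{align}
\end{thm}

One of $m$ and $n$ is at least $L/3$. Hence, for every $n$, either (\ref{mainA}) or (\ref{mainB}) gives $E(L,n)-E(n)$ with a relative error exponentially small in $L$.

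\begin{remark}
Expanding $\Theta_{L,n}$ at $p=0$ by means of (\ref{Theta}) below gives, as $m\to\infty$ and uniformly in $n$,
$$
E(L,n)=E(n)+\frac{\pi^2\kappa_n}{2\ell^2}\big(1+O(m^{-2})\big)\,,\qquad
\ell=L-2\coth\frac{n\eta}2\sum_{k=1}^{n-1}\coth k\eta\,.
$$
At the other end of the range, $\mu_0=0$ and $2\mu_1=1-q^2$. So $E(2n,n)=\alpha$ and $E(2n+1,n)=\alpha-\alpha(1-q^2)q^n$, both up to $O(q^ne^{-cn})$.
\end{remark}

\begin{remark}
The condition $\Theta_{L,n}\in\pi\Z$ is what one obtains formally by inserting a perfect $n$-string \cite{Tak} into the Bethe equations of the open chain \cite{ABBBQ}. Estimate (\ref{mainA}) confirms this prediction for the lowest level. Since $E(L,n)$ depends only on a Temperley-Lieb module, the theorem also gives the lowest sector energies of the spin-$s$ singlet chains of \cite{FN}, with $q+q^{-1}=2s+1\ge3$.
\end{remark}

\subsection{Droplet Hamiltonians}

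For real $\delta$, let
$$
H^\delta_{[1,L]}=\sum_{x=1}^{L-1}h_{x,x+1}+\frac\delta2\big(1-S^3_1-S^3_L\big)\,,\qquad
E^\delta(L,n)=\infspec\big(H^\delta_{[1,L]}\restriction\Hil_L(n)\big)\,.
$$
It was shown in \cite{NSS} that $E^\delta(L,n)\to E(n)$ if $\delta\ge1$. For $\delta=1$, the agreement with the kink chain is already exact in finite volume.

\begin{thm}\label{thm:exact}
Let $0<q\le1$ and $1\le n\le L/2$. There is an injective linear map $\Phi:\Hil^{\rm hw}_L(n)\to\Hil_{L-1}(n)$ with $\Phi H^{\rm k}_{[1,L]}=H^1_{[1,L-1]}\Phi$. Moreover,
\begin{equation}\label{exact}
E(L,n)\,=\,E^1(L-1,n)\,\ge\,E_n\Big(\frac{\pi}{L-2n+2}\Big)\,.
\end{equation}
\end{thm}

For $n=1$ the inequality is an equality, by \cite{KN}. The optimal condition on $\delta$ is the following.

\begin{thm}\label{thm:delta}
Let $0<q<1$ and $n\ge1$. Then $\lim_{L\to\infty}E^\delta(L,n)=E(n)$ if and only if $\delta\ge E(n)$. For $\delta=E(n)$ one has $E^\delta(L,n)=E(n)$ for every $L\ge n$.
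\end{thm}

\begin{remark}
Coincidences between spectra of open XXZ chains whose lengths differ by one were found at $\Delta=0$ and $\Delta=-1/2$ in \cite{dGNPR}. States bound to an end of the chain were described by the Bethe ansatz in \cite{ASH}.
\end{remark}

\section{Exact relations between the boundary conditions}

\subsection{Set-up}

A \emph{pattern} $\B$ consists of $n$ noncrossing arcs joining $2n$ distinct sites in pairs, with no unpaired site below an arc. Put
$$
\psi(\B)=\prod_{[x,y]\in\B}\big(q^{-1/2}S^-_x-q^{1/2}S^-_y\big)\ket{\Uparrow}\,,
$$
where $\ket{\Uparrow}$ has all spins up. We use the following facts \cite{TL,FOEL}, \cite[Section 5.1]{NSS}. The vectors $\psi(\B)$ form a basis of $\Hil^{\rm hw}_L(n)$. The vector $\beta h^{\rm k}_{x,x+1}\psi(\B)$ equals $\beta\psi(\B)$ if $[x,x+1]\in\B$, and otherwise is $0$ or $-\psi(\B')$ for a pattern $\B'$. By the Perron-Frobenius theorem, $E(L,n)$ therefore has an eigenvector $\Psi_0$ with nonnegative coefficients in this basis.

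We call down spins particles and up spins holes. For particles at $x_1<\dots<x_n$ in $\Z$, set
$$
N=L-1-n,\quad s_k=x_k-k,\quad s_0=0,\quad s_{n+1}=N,\quad g_k=s_{k+1}-s_k\,.
$$
The configurations contained in $[1,L-1]$ form the set $\Lambda=\{g_0\ge0,\ g_n\ge0\}$. On $\Lambda$, $g_k$ is the number of holes in the $k$th gap. The Hamiltonian of the infinite chain acts on arbitrary functions of $n$ particles by
\begin{equation}\label{H}
HF(s)=\big(1+\#\{0<k<n: g_k>0\}\big)F(s)-\beta^{-1}\sum_{s'\sim s}F(s')\,,
\end{equation}
where $s'\sim s$ means that one particle has moved to a vacant neighboring site. Its compression $D$ to $\ell^2(\Lambda)$ is $H^1_{[1,L-1]}\restriction\Hil_{L-1}(n)$.

Let $u_k=[n-k]/[n]$. For $t,t'\ne0$, consider
\begin{equation}\label{product}
a_k=u_kt+u_{n-k}t'\,,\qquad f[a]=\prod_{k=0}^na_k^{g_k}\,.
\end{equation}
Since $a_{k-1}+a_{k+1}=\beta a_k$, the contribution of each nonempty interior gap to (\ref{H}) vanishes. Hence
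\begin{equation}\label{eig}
Hf[a]=\Big(1-\frac{a_1}{\beta a_0}-\frac{a_{n-1}}{\beta a_n}\Big)f[a]
=\kappa_n\Big(\cosh n\eta-\frac{t}{2t'}-\frac{t'}{2t}\Big)f[a]\,.
\end{equation}
These are the string solutions of \cite{YY,NSS}. Write $f_p$ for the one with $t=e^{-ip/2}$, $t'=e^{ip/2}$. Then $Hf_p=E_n(p)f_p$ and $|f_p|\le f_0$. For $p=0$, the numbers $a_k$ are
$$
r_k=u_k+u_{n-k}=\frac{\cosh (k-n/2)\eta}{\cosh (n\eta/2)}\,.
$$

\subsection{The intertwiner}

We construct $\Phi$ as a matrix product over a $q$-oscillator, a device familiar from Baxter's $Q$-operator \cite{BLZ}. On row vectors $\bra j$, $j\ge0$, define
$$
\bra jX_0=q^j\bra j\,,\qquad \bra jX_1=\bra{j+1}\,,\qquad \bra jB=[j]\bra{j-1}\,.
$$
We encode a down spin as $1$ and an up spin as $0$. Then $\beta h^{\rm k}_{x,x+1}=\ket\varsigma\bra\varsigma$, where $\varsigma(1,0)=q^{-1/2}$, $\varsigma(0,1)=-q^{1/2}$ and $\varsigma(0,0)=\varsigma(1,1)=0$. For $r\ge0$ and $\sigma,\sigma'\in\{0,1\}$,
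\begin{align}
q^{-1/2}X_1B^rX_0-q^{1/2}X_0B^rX_1&=q^{-1/2}[r]B^{r-1}\,,\label{R1}\\
\beta X_\sigma BX_{\sigma'}-BX_\sigma X_{\sigma'}-X_\sigma X_{\sigma'}B&=q^{-1/2}\varsigma(\sigma,\sigma')\,,\label{R2}\\
B^2X_\sigma+X_\sigma B^2&=\beta BX_\sigma B\,.\label{R3}
\end{align}
Each relation is verified by applying it to $\bra j$ and using $[j+1]+[j-1]=\beta[j]$ and $[j]-q^r[j-r]=q^{r-j}[r]$.

\begin{proof}[Proof of Theorem \ref{thm:exact}, except the inequality]
For nonnegative integers $\tau_0,\dots,\tau_L$ with sum $n$, put
$$
\Phi v(\tau)=\sum_\sigma v(\sigma)\,\bra0B^{\tau_0}X_{\sigma_1}B^{\tau_1}X_{\sigma_2}\cdots X_{\sigma_L}B^{\tau_L}\ket0\,.
$$
We identify a configuration in $\Lambda$ with its occupation numbers $\tau$.

Take $v=\psi(\B)$ and contract the arcs by (\ref{R1}), starting with the innermost ones. The result is a nonnegative multiple of a word in $X_0$ and $B$. Its matrix element is $1$ if no $B$ remains and $0$ otherwise. Thus $\Phi\psi(\B)\ge0$, and it vanishes if $\tau_0>0$ or $\tau_L>0$. It is positive when $\tau$ is the set of left endpoints of the arcs, because then $r=1$ at every contraction.

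A matrix element in the definition of $\Phi$ vanishes unless $\sum_{x\le y}\tau_x\le\sum_{x\le y}\sigma_x$ for all $y$. So on the support of $\Phi\psi(\B)$ in $\Lambda$, the $k$th particle is never to the left of the $k$th left endpoint of $\B$. The left endpoints determine $\B$. Hence $\Phi$, with values restricted to $\Lambda$, is triangular and injective.

Now let $v\in\Hil^{\rm hw}_L(n)$, $F=\Phi v$ and $\tau\in\Lambda$. By (\ref{R1}) with $r=\tau_x$, and then (\ref{R2}),
$$
\beta\,\Phi h^{\rm k}_{x,x+1}v(\tau)=\tau_x\big(\beta F(\tau)-F(\tau^{x\to x-1})-F(\tau^{x\to x+1})\big)\,,
$$
where $\tau^{x\to y}$ has one particle moved from $x$ to $y$. If $\tau_x=\tau_{x+1}=1$, then (\ref{R3}) gives $F(\tau^{x\to x+1})+F(\tau^{x+1\to x})=\beta F(\tau)$. Summing over $x$, we obtain (\ref{H}) with $F=0$ outside $\Lambda$. Therefore $\Phi H^{\rm k}_{[1,L]}=D\Phi$.

Finally, $\Phi\Psi_0$ is a nonzero, nonnegative eigenvector of $D$. It is thus the ground state, and $E(L,n)=E^1(L-1,n)$.
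\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of the inequality in (\ref{exact})]
By continuity we may assume $q<1$. Let $p=\pi/(m+2)$, and let $a_k$ be the sequence defining $f_p$. Each $a_k$ is nonzero with $|\arg a_k|\le p/2$, and $a_0a_n=1$. Also, $a_k=Aq^{-k}+A'q^k$ with $A\ne0$.

We work on the longer chain $[0,L+1]$. Define
$$
\bra kY_0=a_k\bra k\,,\qquad \bra kY_1=\bra{k+1}\,,\qquad \bra kT=q^{-k}\bra{k+1}\,,
$$
and $f(\sigma)=\bra0Y_{\sigma_0}\cdots Y_{\sigma_{L+1}}\ket n$. This is a constant multiple of $f_p$. Applying both sides to $\bra k$, one finds
$$
q^{-1/2}Y_1T^jY_0-q^{1/2}Y_0T^jY_1=Aq^{-1/2}(q^{-1}-q)\,[j+1]\,T^{j+1}\,.
$$
Contracting the arcs of a pattern $\B$ on $[0,L+1]$ now gives
\begin{equation}\label{hook}
\sum_\sigma f(\sigma)\psi(\B)(\sigma)=A''\prod_{\text{arcs}}[j+1]\prod_{x\text{ unpaired}}a_{k(x)}\,.
\end{equation}
Here $j$ is the number of arcs nested inside a given arc, $k(x)$ is the number of arcs to the left of $x$, and $A''\neq0$ does not depend on $\B$.

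Let $w(v)=\operatorname{Re}\sum_\sigma f(\sigma)v(\sigma)/A''$. There are $m+2$ unpaired sites, so (\ref{hook}) shows that $w(\psi(\B))\ge0$ for every pattern. The inequality is strict if $0$ and $L+1$ are unpaired, since their factors cancel.

Let $\hat\Psi_0$ be $\Psi_0$ with up spins added at $0$ and $L+1$. Then $w(\hat\Psi_0)>0$. At configurations with both end spins up, $H^{\rm k}_{[0,L+1]}$ acts by (\ref{H}). Therefore
$$
E_n(p)\,w(\hat\Psi_0)=w\big(H^{\rm k}_{[0,L+1]}\hat\Psi_0\big)
=E(L,n)\,w(\hat\Psi_0)+w\big((h^{\rm k}_{0,1}+h^{\rm k}_{L,L+1})\hat\Psi_0\big)\,.
$$
The last vector has nonpositive coefficients in the pattern basis, so the last term is at most zero.
\end{proof}

\subsection{The critical boundary field}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
For $f=f[a]$ as in (\ref{product}), we have on $\Lambda$
$$
H^\delta_{[1,L-1]}f=Hf+\Big(\frac{a_1}{\beta a_0}-\frac{1-\delta}2\Big)1_{g_0=0}\,f
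+\Big(\frac{a_{n-1}}{\beta a_n}-\frac{1-\delta}2\Big)1_{g_n=0}\,f\,.
$$
For $t=t'=1$, both brackets equal $(\delta-E(n))/2$. So for $\delta=E(n)$ the positive function $f_0$ is an eigenvector, and $E^\delta(L,n)=E(n)$.

For $\delta\ge E(n)$, monotonicity in $\delta$ and restriction to vectors with both end spins up give $E(n)\le E^\delta(L,n)\le E^1(L-2,n)=E(L-1,n)$. The right side tends to $E(n)$ by (\ref{limit}).

For $\delta<E(n)$, both brackets remain negative for $t'=1$ and some $t>1$ independent of $L$. By (\ref{eig}), the Rayleigh quotient of $f$ is then at most $E(n)-\kappa_n(t+t^{-1}-2)/2$ for every $L$.
\end{proof}

\section{A priori bounds on the ground state}

From now on $0<q<1$, and $C,c$ denote positive constants depending only on $q$, which may change from line to line. We call a droplet \emph{small} if $n\le\varepsilon L$ and \emph{large} otherwise. The number $\varepsilon=\varepsilon(q)>0$ is chosen small enough for the estimates on small droplets. Once it is fixed, we assume that $L$ is sufficiently large. In this section $n\ge2$.

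Let $\Omega>0$ be the normalized ground state of $D$, extended by zero outside $\Lambda$. It is invariant under reflection of the chain. By Theorem \ref{thm:exact}, its energy is $E(n)+\lambda$, where
\begin{equation}\label{lamlow}
\lambda:=E(L,n)-E(n)\ge cq^nL^{-2}\,.
\end{equation}

From $u_k\le q^k$ and $\cosh(a+b)\ge\cosh a\cosh b$ for $a,b\ge0$, we get
\begin{equation}\label{r}
q\le r_1\le q+q^{n-1}\,,\qquad r_k=r_{n-k}\le r_1\Delta^{1-k}\le\Delta^{-k}\quad(1\le k\le n/2)\,.
\end{equation}
The function $f_0$ depends only on $g=(g_1,\dots,g_{n-1})$, and $\mathcal N=\sum_gf_0(g)^2$ lies in $[1,C]$. Under the probability measure $\nu=f_0^2/\mathcal N$, the $g_k$ are independent geometric variables with ratios $r_k^2$. Let $W=s_n-s_1=\sum_{0<k<n}g_k$. For $z=r_1^{-2}(1-1/L)$, (\ref{r}) gives $\nu(z^W)\le CL^2$. Hence
\begin{equation}\label{tail}
\nu(W\ge d)\le CL^2r_1^{2d}\qquad(0\le d\le L)\,.
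\end{equation}

For real, finitely supported $\zeta$ we have the ground state representation
$$
\ip{\zeta f_0}{(H-E(n))\zeta f_0}=\mathcal Q(\zeta):=\beta^{-1}\sum_{\{s,s'\}:\,s\sim s'}f_0(s)f_0(s')\big(\zeta(s)-\zeta(s')\big)^2\,.
$$
Write $g^k$ for $g$ with one more hole in gap $k$, with $g^0=g^n=g$. The moves of particle $k$ connect $g^{k-1}$ with $g^k$. Each such pair occurs once for every translation, with weight $f_0(s)f_0(s')=r_{k-1}r_kf_0(g)^2$.

\begin{lemma}\label{lem:ritz}
For a small droplet, $E(L,n)=E_n(p)$ with $\pi/L\le p\le4/L$. For a large droplet, $\lambda\le L^Cq^n$.
\end{lemma}

\begin{proof}
The numbers $w_k=([n]r_{k-1}r_k)^{-1}$, $1\le k\le n$, have sum $1$, because $w_k$ is proportional to $\tanh(k-\frac n2)\eta-\tanh(k-1-\frac n2)\eta$. Let $X=\sum_kw_ks_k$ and $\zeta=(\ell/2-|X-N/2|)_+$, where $2\le\ell\le N$. A move of particle $k$ changes $\zeta$ by at most $w_k$, and only for at most $\ell+2$ translations. Comparing sums over translations with integrals for the norm, we obtain
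$$
\mathcal Q(\zeta)\le\tfrac12\kappa_n\mathcal N(\ell+2)\,,\qquad \|\zeta f_0\|^2\ge\mathcal N(\ell-1)^3/12\,.
$$
Since $s_1\le X\le s_n$, a configuration outside $\Lambda$ with $\zeta>0$ has $W\ge(N-\ell)/2$. Also $\sum_{s'\sim s}f_0(s')\le\beta nf_0(s)$. By (\ref{tail}), replacing $\zeta$ by $\zeta1_\Lambda$ changes both quantities by at most $L^Cr_1^{N-\ell}$. Therefore
$$
\lambda\le\frac{\frac12\kappa_n(\ell+2)+L^Cr_1^{N-\ell}}{(\ell-1)^3/12-L^Cr_1^{N-\ell}}
$$
whenever the denominator is positive.

For a small droplet take $\ell=0.9N$. The error terms are at most $q^ne^{-cL}$, so $1-\cos p\le(6+o(1))/\ell^2$ and $p\le4/L$. The lower bound on $p$ comes from (\ref{exact}). For a large droplet take $\ell=2$, and use $r_1^{N-2}\le r_1^{n-3}\le Cq^n$.
\end{proof}

In both cases $\lambda\to0$ as $L\to\infty$, uniformly in $n$. Let $\bar y$ be the configuration $s_1=\dots=s_n=y$.

\begin{lemma}\label{lem:compact}
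We have $\sum_{y=0}^N\Omega(\bar y)^2\ge c$, and $\Omega(\bar y)^2\le C\lambda\,q^{-2\min(y,N-y)}$.
\end{lemma}

\begin{proof}
Let $\zeta=\Omega/f_0$, so that $\mathcal Q(\zeta)=\lambda$. Let $U(g)$ be the $\ell^2$ norm of $\zeta$ over all translates of $g$. If $b_0=b_n=0$, summation by parts gives
$$
\sum_{k=1}^nr_{k-1}r_k(b_k-b_{k-1})^2=\sum_{k=1}^{n-1}r_kb_k\big(\beta r_kb_k-r_{k-1}b_{k-1}-r_{k+1}b_{k+1}\big)
\ge(\beta-2)\sum_{k=1}^{n-1}r_k^2b_k^2\,.
$$
Take $b_k=U(g^k)-U(g)$. By the triangle inequality in $\ell^2(\Z)$,
$$
\beta\lambda\ge(\beta-2)\,\mathcal N\sum_{k=1}^{n-1}r_k^2\,\nu\big((U(g^k)-U(g))^2\big)\,.
$$
For one geometric variable with ratio $r^2$ and a bounded $F$ with $F(0)=0$, the $L^2$ norms satisfy $\|F\|=r\|F(\cdot+1)\|$. Hence $(1-r)\|F\|\le r\|F(\cdot+1)-F\|$. By subadditivity of the variance for product measures, $\operatorname{Var}_\nu U\le C\lambda$. Since $\nu(U^2)=1/\mathcal N$, $\nu(\{0\})=1/\mathcal N$ and $\lambda$ is small, it follows that $U(0)\ge c$. This is the first claim.

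For the second, start at $\bar y$ and move the first particle to the left until it leaves $\Lambda$. The edges have weights $r_1^{2j+1}$, $0\le j\le y$. The Cauchy-Schwarz inequality gives $\Omega(\bar y)^2\le\beta\lambda\sum_{j\le y}r_1^{-2j-1}\le C\lambda q^{-2y}$. The other bound follows by reflection.
\end{proof}

\section{Energies of small droplets}

The definitions of $\theta$ and $\Theta_{L,n}$ can be rewritten as
\begin{equation}\label{Theta}
\begin{split}
\theta&=p+2\arg(1-q^ne^{-ip})\,,\\
\Theta_{L,n}(p)&=(m+2)p-2(n-1)(\theta-p)-2\sum_{k=1}^{n-1}\arg(1-q^{2k}e^{-2i\theta})\,.
\end{split}
\end{equation}
In particular, $\Theta_{L,n}'=m+O(1)$, uniformly in $n$ and $p$. This section is devoted to the following result.

\begin{prop}\label{prop:small}
For a small droplet, $E(L,n)=E_n(p)$ with $|p-p_{L,n}|\le e^{-cL}$.
\end{prop}

For $n=1$, $D$ is a Dirichlet Laplacian and $p=p_{L,1}=\pi/L$. Assume $n\ge2$.

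\subsection{The Bethe ansatz on the half-line}

We need a string reflected from one wall, in the sense of Gaudin \cite{Gau}. We express it through the Askey-Wilson divided difference \cite{AW}, whose polynomials also arise in matrix product states of the open exclusion process \cite{USW}. Put
$$
\nabla F(z)=\frac{F(z+\eta)-F(z-\eta)}{\sinh z}\,,\qquad A_k(z)=\cosh z+\cosh k\eta\,.
$$
Regarding each $A_k$ as a multiplication operator, define
$$
\Psi_z(x)=\big(A_n^{-x_n}\,\nabla A_{n-1}^{x_n-x_{n-1}}\,\nabla\cdots A_1^{x_2-x_1}\,\nabla A_0^{x_1}\big)(z)\,.
$$
Clearly $\Psi_z(x)=0$ if $x_1=0$. Expanding the differences gives
\begin{equation}\label{paths}
\Psi_z(x)=\sum_{\sigma\in\{\pm1\}^n}\prod_{k=1}^n\frac{\sigma_k\,\xi_k^{x_k}}{\sinh z_k}\,,\qquad
\xi_k=\frac{A_{k-1}(z_{k-1})}{A_k(z_k)}\,,
\end{equation}
where $z_n=z$ and $z_{k-1}=z_k+\sigma_k\eta$.

\begin{lemma}\label{lem:half}
Let $0<p<\pi$ and $\Psi=\Psi_{i\theta}$. Then $H\Psi=E_n(p)\Psi$. The two terms of (\ref{paths}) with constant $\sigma$ add up to
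$$
R\operatorname{Im}\big(e^{i\Theta_{L,n}(p)/2}\,\overline{f_p}\big)\,,\qquad
R=\frac{2\prod_{k=0}^n|a_k|}{\prod_{j=0}^{n-1}|\sinh(j\eta+i\theta)|}\,,
$$
where $a_k$ is the sequence defining $f_p$.
\end{lemma}

\begin{proof}
We use $A_k(z)=2\cosh\frac{z+k\eta}2\cosh\frac{z-k\eta}2$. If all $\sigma_k=1$, then
$$
\frac{A_k(z_k)}{A_n(z)}=\frac{\cosh((n/2-k)\eta+i\theta/2)}{\cosh(-n\eta/2+i\theta/2)}=\overline{a_k}\,/\,\overline{a_n}\,.
$$
The last equality holds at $k=0$ and $k=n$, and both sides obey the same second order recursion. Hence $\prod_k\xi_k^{x_k}=e^{iLp/2}\,\overline{f_p}\prod_{k=0}^n|a_k|$. The term with all $\sigma_k=-1$ is the complex conjugate of the term with all $\sigma_k=1$. This gives the stated sum.

For general $\sigma$, we have $\xi_k=\cosh(t+\eta)/\cosh t$ with $t=(\sigma_kz_k-k\eta)/2$. Therefore
\begin{align*}
\beta-\xi_k-\xi_k^{-1}&=\sinh\eta\,\big(\tanh(t+\eta)-\tanh t\big)\\
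&=2\sinh\eta\Big(\frac{\sinh k\eta}{A_k(z_k)}-\frac{\sinh(k-1)\eta}{A_{k-1}(z_{k-1})}\Big)\,,
\end{align*}
where we used $2\sinh k\eta/A_k(z)=\tanh\frac{k\eta+z}2+\tanh\frac{k\eta-z}2$. The sum over $k$ telescopes to a number independent of $\sigma$. By the case $\sigma\equiv1$, this number is $\beta E_n(p)$. Thus $\Psi$ solves the free equation on $\Z^n$ with energy $E_n(p)$.

It remains to check the meeting conditions $\Psi(x+e_k)+\Psi(x-e_{k+1})=\beta\Psi(x)$ for $x_{k+1}=x_k+1$. They follow from
$$
\nabla^2A_{k-1}+A_{k+1}\nabla^2=\beta\,\nabla A_k\nabla\,.
$$
In this identity, the constant parts of the $A$'s cancel because $\cosh(k-1)\eta+\cosh(k+1)\eta=\beta\cosh k\eta$. For the parts containing $\cosh z$, the coefficients of the shifts by $\pm2\eta$ cancel for the same reason. The coefficient of the zero shift vanishes because $2\cosh z-\beta\cosh(z\pm\eta)=\mp2\sinh\eta\sinh(z\pm\eta)$.
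\end{proof}

Now let $p\in[\pi/L,4/L]$ be as in Lemma \ref{lem:ritz}, so that $p\le\theta\le C/L$.

\begin{lemma}\label{lem:wall}
If $x_1\ge1$ and $x_n=L$, then $|\Psi|\le CRf_0$. If also $W<L/10$, then
$$
\big|\Psi-R\operatorname{Im}\big(e^{i\Theta_{L,n}(p)/2}\,\overline{f_p}\big)\big|\le e^{-cL}Rf_0\,.
$$
\end{lemma}

\begin{proof}
Put $A=1+\cosh n\eta$ and $x_0=0$. We use repeatedly that
$$
\cosh k\eta+\cosh(n-k)\eta=Ar_k\,,\qquad A_n(i\theta)^L\ge cA^L\,,\qquad \prod_kr_k\le C\prod_k|a_k|\,.
$$
The last inequality holds because $|a_k|\ge r_k\cos(p/2)$.

Consider the even functions of $z$ that are Laurent polynomials in $e^z$ with nonnegative coefficients. This class is preserved by each $A_k$, and by $\nabla$, since $\nabla\cosh jz=2\sinh j\eta\,\sinh jz/\sinh z$. Its members satisfy $|F(i\theta)|\le F(\theta)$, and $\nabla F(z)\le F(z+\eta)/\sinh z$ for $z>0$. Hence
$$
|\Psi(x)|\le A_n(i\theta)^{-L}\prod_{j=0}^{n-1}\frac1{\sinh(\theta+j\eta)}\prod_{k=0}^{n-1}\big(e^\theta Ar_k\big)^{x_{k+1}-x_k}\,.
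$$
Since $e^{\theta L}\le C$ and $\sinh(\theta+j\eta)\ge|\sinh(j\eta+i\theta)|$, the first claim follows.

Next consider a term of (\ref{paths}) in which the less frequent sign occurs $d\ge1$ times. Write $z_k=i\theta+j_k\eta$. Then $n-k-2d\le|j_k|\le n-k$ and $|j_0|=n-2d$. Moreover, $j_k=0$ for at most $d$ values of $k<n$. Therefore
$$
\prod_{k=1}^n\frac{|\sinh((n-k)\eta+i\theta)|}{|\sinh z_k|}\le(Cq^{-2d})^n(CL)^d\,.
$$
Also $|A_k(z_k)|\le Ar_k$ for all $k$, and $|A_0(z_0)|\le Ar_d^2\le A\Delta^{-2d}$. If $W<L/10$, then $x_1\ge L/2$. The term is thus bounded by $(C^nL\Delta^{-L})^dRf_0$. There are fewer than $2^n$ such terms, so the second claim holds when $\varepsilon$ is small.
\end{proof}

\subsection{Proof of the proposition}

For any function $F$, define the fluxes through the two walls by
$$
\Gamma_-(F)=\beta^{-1}\!\!\sum_{x\in\Lambda:\,x_1=1}\!\!\Omega(x)F(x-e_1)\,,\qquad
\Gamma_+(F)=\beta^{-1}\!\!\sum_{x\in\Lambda:\,x_n=L-1}\!\!\Omega(x)F(x+e_n)\,.
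$$
Self-adjointness of $D$ gives Green's formula
$$
\ip{\Omega}{(E(L,n)-H)F}=\Gamma_-(F)+\Gamma_+(F)\,.
$$
We apply it to three functions.

First take $F=f_0$. By reflection symmetry, Lemma \ref{lem:compact} and (\ref{lamlow}),
$$
\Gamma:=\Gamma_+(f_0)=\tfrac12\lambda\ip{\Omega}{f_0}\ge cq^nL^{-2}\,.
$$
A configuration with $x_n=L$ is determined by $g$. So the Cauchy-Schwarz inequality and (\ref{tail}) give, for small $\varepsilon$,
\begin{equation}\label{fluxtail}
\Gamma_+\big(f_01_{W\ge L/10}\big)\le CL\Delta^{-L/10}\le e^{-cL}\Gamma\,.
\end{equation}

Second, take $F=f_p$ and put $Z=\Gamma_+(f_p)$. Reflection gives $\Gamma_-(f_p)=\overline Z$, so $Z$ is purely imaginary. Each $a_k/r_k$ is a convex combination of $e^{\pm ip/2}$. Hence $|f_p/f_0-e^{-ip(N+2)/2}|\le pW$ when $x_1\ge1$ and $x_n=L$. Since $pW\le0.4$ for $W<L/10$, (\ref{fluxtail}) implies $|Z|\ge\Gamma/2$.

Third, take $F=\Psi$. It vanishes on the left wall, so $\Gamma_+(\Psi)=0$. By Lemma \ref{lem:wall} and (\ref{fluxtail}),
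$$
|Z|\,\big|\cos(\Theta_{L,n}(p)/2)\big|=\big|\operatorname{Im}\big(e^{i\Theta_{L,n}(p)/2}\,\overline Z\big)\big|\le Ce^{-cL}\Gamma\,.
$$
We have $\Theta'_{L,n}\ge m/2$, and so $0<\Theta_{L,n}(p)\le Lp\le4$. It follows that $\Theta_{L,n}(p)=\pi+O(e^{-cL})$. The lower bound on the derivative now proves Proposition \ref{prop:small}. \qed

\section{Energies of large droplets}

Put $\mathcal E=\kappa_n(\cosh n\eta-\mu_m)$. We will prove the following.

\begin{prop}\label{prop:large}
For a large droplet, $|E(L,n)-\mathcal E|\le q^{n+n/30}$.
\end{prop}

\subsection{The tridiagonal matrix}

Let $Q=q^2$. The matrix $J_m$ is conjugate, by a positive diagonal matrix, to the matrix of the recursion
\begin{equation}\label{rec}
2\mu_mv_i=(1-Q^{i+1})v_{i+1}+(1-Q^{m+1-i})v_{i-1}\,.
\end{equation}
So (\ref{rec}) has a solution with $v_i=v_{m-i}>0$ for $0\le i\le m$ and $\sum_iv_i=1$. If we set $v_i=0$ for all other $i$, then (\ref{rec}) holds on all of $\Z$.

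\begin{lemma}\label{lem:J}
We have $v_i\ge c(m+1)^{-4}$ for $0\le i\le m$. For large $m$, $\mu_m=\cos\omega$ with $\pi\le(m+2)\omega\le3\pi/2$, and
\begin{equation}\label{omega}
(m+2)\omega-2\sum_{k=1}^\infty\arg(1-Q^ke^{-2i\omega})=\pi+O(m^2Q^m)\,.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $m$ is large. The entries of $J_m$ are at most $1$, and its nonzero entries with indices in $[m/10,9m/10]$ are $1-O(e^{-cm})$. Comparison with the adjacency matrices of paths gives the bounds on $\omega$.

By (\ref{rec}), the polynomial $\mathcal V(t)=\sum_iv_it^i=t^m\mathcal V(1/t)$ satisfies
\begin{equation}\label{fe}
(1-2\mu_mt+t^2)\mathcal V(t)=\mathcal V(Qt)+t^{m+2}\mathcal V(Q/t)\,.
\end{equation}
The last term equals $t^2Q^m\mathcal V(t/Q)$, and is at most $|t|^2Q^m$ in modulus if $|t|\le Q$. For such $t$, iteration gives
\begin{equation}\label{hermite}
\mathcal V(t)=v_0\prod_{k=0}^\infty\big(1-2\mu_mQ^kt+Q^{2k}t^2\big)^{-1}+O(Q^m)\,.
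\end{equation}
The product is the generating function of the continuous $q$-Hermite polynomials. At $t=1$, (\ref{fe}) reads $1-\mu_m=\mathcal V(Q)$, so $v_0\ge cm^{-2}$. At $t=e^{i\omega}$, it says that $(m+2)\omega\equiv\pi+2\arg\mathcal V(Qe^{i\omega})$ modulo $2\pi$. Inserting (\ref{hermite}) gives (\ref{omega}), since the sum there is $O(1/m)$ and the bounds on $\omega$ fix the branch.

Finally, let $1\le j\le m/2$ and $\omega'=\pi/(j+1)\ge2\pi/(m+2)$. Multiply the inequality $v_{i+1}+v_{i-1}\ge2v_i\cos\omega$ by $\sin(i+1)\omega'$, and sum over $0\le i<j$. This yields $v_j\ge2(\cos\omega-\cos\omega')v_0\ge cm^{-4}$.
\end{proof}

\subsection{An approximate eigenvector}

As in \cite{NS}, we treat the two edges of the droplet as a kink and an antikink. To resolve energies of order $q^n$, we also need the effect of the walls. They produce the potential
$$
V_y=V^-_y+V^+_y\,,\qquad V^-_y=q^{2y+2-n}\,,\qquad V^+_y=V^-_{N-y}\,,
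$$
for the position $y$ of the droplet. Let $\gamma_i(y)=q^{(y-i-(n-1)/2)^2}$. Completing the square gives $V^-\gamma_i=Q^i\gamma_{i-1}$ and $V^+\gamma_i=Q^{m-i}\gamma_{i+1}$. By (\ref{rec}), the function $\phi_y=\sum_iv_i\gamma_i(y)\in(0,1]$ therefore satisfies
\begin{equation}\label{toda}
\phi_{y+1}+\phi_{y-1}-2\mu_m\phi_y=V_y\phi_y\,.
\end{equation}
(A similar reduction to a finite matrix occurs for Harper's equation \cite{WZ}.)

Define functions $F_y\ge0$ of the gaps by
$$
\prod_{k=0}^n(u_kt+u_{n-k})^{g_k}=\sum_yF_y\,t^y\,.
$$
Then $\sum_yF_y=f_0$, and (\ref{eig}) gives $\beta[n]HF_y=2\cosh(n\eta)F_y-F_{y-1}-F_{y+1}$. Set
$$
K=\lfloor n/10\rfloor\,,\quad d=\lceil0.49n\rceil\,,\quad I=[d,N-d]\,,\quad G=\sum_{y\in I}\phi_yF_y\,.
$$
Let $\chi(y)=1-q^{2y+2}$ and $\chi_-=\prod_{k=1}^K\chi(s_k)$, and let $\chi_+$ be the reflection of $\chi_-$. Our trial vector is $\psi=G\chi_-\chi_+$. It is nonnegative on $\Lambda$ and vanishes when $x_1=0$ or $x_n=L$. Thus $D\psi=H\psi$ on $\Lambda$. All norms below are in $\ell^2(\Lambda)$.

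\begin{lemma}\label{lem:res}
For a large droplet, $\|(D-\mathcal E)\psi\|\le L^Cq^{1.04n}$.
\end{lemma}

\begin{proof}
\emph{Step 1: weights.} Label each hole ``left'' or ``right'', with weights $u_k$ and $u_{n-k}$ respectively if it lies in gap $k$. Then $F_y$ is the total weight of the labelings with $y$ left holes. Note that $cq^k\le u_k\le q^k$ for $k<n$, and $u_k=q^k+O(q^{2n-k})$.

Define tilted weights by inserting a factor $q^{-1/2}$ for each left hole in gaps $1,\dots,K-1$, and $q^{-2}$ for each left hole in gaps $k\ge K$. There are $s_k$ holes in the gaps before the $k$th. Hence, for a labeling with $y\ge d$,
\begin{equation}\label{tilt}
\max\big(1,\ q^{(s_1-d)/2},\ q^{2(s_K-d)}\big)\times\text{weight}\ \le\ \text{tilted weight}\,.
\end{equation}
The total tilted weight is $\tilde f=\prod_{0<k<n}\tilde r_k^{\,g_k}$, where $\tilde r_k\le q^{1/4}$ and $\tilde r_k\le Cq^{\min(k,n-k)}$ because $n$ is large. So $\|f_0\|\le\|\tilde f\|\le CL^{1/2}$.

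Call a labeling \emph{regular} if gaps $K,\dots,n-K$ are empty, all holes in earlier gaps are left, and all holes in later gaps are right. Let $\tilde f_{\rm irr}$ be the total tilted weight of the irregular labelings. The restriction of $\tilde f$ to configurations with a hole in one of the gaps $K,\dots,n-K$ has norm at most $CL^{1/2}q^K$. On the other configurations, a given hole has the wrong label with relative tilted weight at most $Cq^{n-2K}$. Therefore
\begin{equation}\label{irr}
\|\tilde f_{\rm irr}\|\le L^Cq^K\,.
\end{equation}

\emph{Step 2: the bulk term.} Near the ends of $I$ we have $\phi_y\le e^{-cn^2}$. So (\ref{toda}) gives
\begin{equation}\label{bulk}
\beta(H-\mathcal E)G=-\sum_{y\in I}\frac{V^-_y+V^+_y}{[n]}\,\phi_yF_y+O(e^{-cn^2})f_0\,.
\end{equation}
Moreover,
$$
\beta(H-\mathcal E)\psi=\chi_-\chi_+\,\beta(H-\mathcal E)G+\chi_+R_-+\chi_-R_+\,,
$$
where
$$
R_-(s)=-\sum_{s'\sim s}G(s')\big(\chi_-(s')-\chi_-(s)\big)
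$$
and $R_+$ is its reflection. Only moves of the first $K$ particles contribute to $R_-$. We show that $\chi_+R_-$ cancels the part of (\ref{bulk}) containing $V^-$. The other half follows by reflection.

\emph{Step 3: the wall term.} A move of particle $k\le K$ transfers one hole between gaps $k-1$ and $k$. Let $h$ be the gap vector with that hole removed. If the hole is put in gap $j\le K$, the value of $G$ is $u_jG'+u_{n-j}G''$, where
$$
G'=\sum_{y\in I}\phi_yF_{y-1}(h)\,,\qquad G''=\sum_{y\in I}\phi_yF_y(h)\,.
$$
This value is $q^jG'+O(q^{n-K})(G'+G'')$. Since $F_{y+1}(s)\ge cq^KF_y(h)$, we obtain
$$
\big|G(s\pm e_k)-q^{\mp1}G(s)\big|\le Cq^{n-2K}\sum_{y\ge d}F_y(s)\,.
$$
Also $|\chi_-(s')-\chi_-(s)|\le q^{2s_1}$. By (\ref{tilt}), replacing $G(s\pm e_k)$ by $q^{\mp1}G(s)$ in $R_-$ causes an error of at most $CLq^{n-2K+d/2}\tilde f$.

After this replacement, group the particles into clusters of equal $s_k$. In each cluster the first particle can move left and the last can move right. If the cluster lies among the first $K$ particles, the two contributions cancel, because
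$$
q\chi(y-1)+q^{-1}\chi(y+1)=\beta\chi(y)\,.
$$
If $g_K=0$, there remains the left move of the cluster containing particles $K$ and $K+1$. It contributes $G\chi_-(q^{-1}-q)q^{2s_K+2}/\chi(s_K)$. Adding the $V^-$ part of (\ref{bulk}), we are left with
$$
(q^{-1}-q)\,\chi_-\chi_+\sum_{y\in I}\phi_yF_y
\left(\frac{q^{2s_K+2}}{1-q^{2s_K+2}}\,1_{g_K=0}-\frac{q^{2y+2}}{1-q^{2n}}\right).
$$
A regular labeling has $g_K=0$ and $y=s_K$, so the bracket is $O(q^{4d})$. By (\ref{tilt}), the irregular labelings contribute at most $Cq^{2d}\tilde f_{\rm irr}$. Using (\ref{irr}), we conclude that
$$
\|(D-\mathcal E)\psi\|\le L^C\big(e^{-cn^2}+q^{n-2K+d/2}+q^{4d}+q^{2d+K}\big)\le L^Cq^{1.04n}\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
By Lemma \ref{lem:compact}, there is a $y$ with $\Omega(\bar y)^2\ge c/L$. Since $\lambda\le L^Cq^n$, the same lemma shows that $\min(y,N-y)\ge n/2-C\log L$. Thus $y\in I$, and $y$ is within $C\log L$ of the center of some $\gamma_i$ with $0\le i\le m$. By Lemma \ref{lem:J},
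$$
\psi(\bar y)=\phi_y\,\chi(y)^K\chi(N-y)^K\ge e^{-C\log^2L}\,.
$$
Both $\Omega$ and $\psi$ are nonnegative, so $\ip{\Omega}{\psi}\ge e^{-C\log^2L}$. Finally,
$$
|E(L,n)-\mathcal E|\ip{\Omega}{\psi}=\big|\ip{\Omega}{(D-\mathcal E)\psi}\big|\le L^Cq^{1.04n}\,.
$$
As $n>\varepsilon L$ and $L$ is large, the proposition follows.
\end{proof}

\section{Proof of the main theorem}

We first compare the two formulas. Let $m\ge m_0(q)$, with $m_0$ large. By (\ref{Theta}), $\Theta_{L,n}(\omega)$ differs from the left side of (\ref{omega}) by $O(nq^n\omega)$. Since $\Theta'_{L,n}\ge m/2$ and $\omega\le C/m$, we get $p_{L,n}-\omega=O(nq^nm^{-2}+e^{-cm})$. Hence
\begin{equation}\label{compare}
\big|E_n(p_{L,n})-\mathcal E\big|\le Cq^n\big(nq^nm^{-3}+e^{-cm}\big)\,.
\end{equation}
For $m<m_0$, the left side is at most $2\kappa_n\le Cq^ne^{-cm}$. Recall also that $\mathcal E-E(n)=\kappa_n(1-\mu_m)\ge cq^n(m+2)^{-2}$.

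The finitely many cases with $L$ bounded are absorbed in the constants, so let $L$ be large. For a small droplet, Proposition \ref{prop:small} gives $E(L,n)=E_n(p_{L,n})+O(q^ne^{-cL})$, which implies (\ref{mainA}). In this case $m\ge L/2\ge n$, and (\ref{mainB}) and (\ref{mainC}) follow from (\ref{compare}).

For a large droplet, Proposition \ref{prop:large} gives $E(L,n)=\mathcal E+O(q^ne^{-cL})$, which implies (\ref{mainB}) and (\ref{mainC}). In this case $n>\varepsilon m$, so $nq^n\le Ce^{-cm}$, and (\ref{mainA}) follows from the comparison above. This proves Theorem \ref{thm:main}. \qed

\end{document}
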